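\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{mTheorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}\newtheorem{mydef}[Theorem]{Definition}

\newcommand{\Sp}{{\rm Sp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact conjugacy diameters for symplectic groups of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the largest diameter of a word norm on $\Sp_{2n}(\ZZ)$ given by $k$ conjugacy classes is exactly $(2n+3)k$, for all $k\geq 35$ and all large $n$. The same formula holds for a large class of rings of S-algebraic integers. For every such ring it holds up to an error independent of $k$. The number $2n+3$ comes from a sharp covering theorem for symplectic groups over $p$-adic rings.
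\end{abstract}

\maketitle

\section*{Introduction}

For a group $G$, let $\Delta_k(G)$ be the supremum of the diameters of the word norms on $G$ given by at most $k$ conjugacy classes. K\k{e}dra, Libman and Martin \cite{KLM} introduced these invariants and bounded them for ${\rm SL}_n$. For symplectic groups, Trost proved the following:

\begin{mTheorem}\cite[Theorem~3]{T2}
If $R$ is a ring of S-algebraic integers of class number one and $n\geq 3$, then
$2nk\leq\Delta_k(\Sp_{2n}(R))\leq 960(12n+135)nk$ for all $k\geq1$.
\end{mTheorem}

In \cite[Theorem~1.2]{T3} he removed the class number hypothesis and lowered the upper bound to $(D(K)+Ck)n$. Here $C$ is a large absolute constant and $D(K)$ depends on the fraction field $K$ of $R$. This is the best bound in the literature known to us, and it gives the order of magnitude of $\Delta_k$.

In this paper we compute the value. Let $m(K)$ be the number of roots of unity in $K$. Put $d(R):=3$ if $R$ is a principal ideal domain. Otherwise let $d(R)$ be the maximum of $3$ and the number of primes dividing the discriminant of $K$.

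\begin{mTheorem}\label{global}
Let $R$ be a ring of S-algebraic integers in a number field $K$.
\begin{enumerate}
\item There is a constant $C(K)$ such that $\Delta_k(\Sp_{2n}(R))\leq(2n+3)k+C(K)n$ for all $n\geq10^6$ and $k\geq1$.
\item Assume that $K$ has a real embedding or that $m(K)\in R^*$. Assume also that no prime of $R$ with residue field $\FF_2$ is ramified. Then
\[
\Delta_k(\Sp_{2n}(R))=(2n+3)k
\]
for all $k\geq35$ and $n\geq3.5\cdot10^6+3000\,d(R)$.
\item $\Delta_k(\Sp_{2n}(R))\geq(2n+3)k$ for all $n\geq3$ and $k\geq1$.
\end{enumerate}
\end{mTheorem}

In particular, $\Delta_k(\Sp_{2n}(\ZZ))=(2n+3)k$ for $k\geq35$ and $n\geq4\cdot10^6$. For every $R$ and $n\geq10^6$, the ratio $\Delta_k/k$ tends to $2n+3$. We have not optimized the thresholds. Behind Theorem~\ref{global} is a local result, which replaces the bounds $2n\leq\Delta_k\leq576(3n-2)$ of \cite[Theorem~2]{T2} for $p$-adic rings:

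\begin{mTheorem}\label{local}
Let $\OO$ be the ring of integers of a finite extension of $\mathbb Q_p$, with residue field $\FF_q$. Assume that $q>2$ or $\OO=\ZZ_2$, and let $n\geq10^6$.
\begin{enumerate}
\item If $s\in\Sp_{2n}(\OO)$ has non-central image in $\Sp_{2n}(\FF_q)$, then every element of $\Sp_{2n}(\OO)$ is a product of $n+2$ conjugates of $s$ and $n+1$ conjugates of $s^{-1}$.
\item If $q\equiv1\bmod4$, then $\Delta_k(\Sp_{2n}(\OO))=2n+3$ for all $k\geq1$.
\end{enumerate}
\end{mTheorem}

The arguments in \cite{KLM,T2,T3} produce root elements by nested commutators, which costs a constant factor. We instead encode a symplectic matrix by a unimodular bilinear form and read off factorizations from triangular bases. Over fields this idea goes back to Wall \cite{W}, and it is also familiar from Seifert forms of vanishing cycles. Kn\"uppel \cite{Kn} used the $u$-invariant of a field to study factorizations into transvections of prescribed classes. Our summand $3$ arises because $p$-adic fields have anisotropic quadratic forms in four variables but not in five. The same fact underlies the $n+3$ in Mordell's work on sums of squares of linear forms.

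Treating a congruence subgroup and the local problem separately is a strategy of Avni and Meiri \cite{AM} and of \cite{T3}. It gives Theorem~\ref{global}(1). For the exact value, we show that a whole congruence subgroup can be absorbed by moving letters which are already in the word.

There are six sections. The first fixes notation. The second constructs the bilinear forms and the third constructs their triangular bases. The fourth and fifth prove the upper bounds in Theorems~\ref{local} and~\ref{global}. The sixth proves the lower bounds.

\section{Definitions}

For a subset $T$ of a group $G$, let $\|g\|_T$ be the least number of conjugates of elements of $T\cup T^{-1}$ with product $g$. Then $\Delta_k(G)$ is the supremum of $\|g\|_T$ over all $g\in G$ and all normally generating $T$ with $|T|\leq k$. We write $[x,y]=xyx^{-1}y^{-1}$, and $s^G$ for the conjugacy class of $s$. A product of conjugation-invariant sets does not depend on the order of its factors.

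Let $R$ be a ring of S-algebraic integers or a completion $R_\pp$ of one. Let $V=R^{2n}$ carry the standard alternating form $\omega$, put $G=\Sp_{2n}(R)$, and let $G(I)$ be the principal congruence subgroup of level $I$. A submodule of $V$ is \emph{hyperbolic} if $\omega$ is unimodular on it. Hyperbolic submodules have symplectic bases, and any $r\leq n$ vectors lie in one of rank $2r$.

The group $G$ is generated by root elements \cite{BMS}. For $n\geq3$, a set $T$ normally generates $G$ if and only if, modulo each maximal ideal, some element of $T$ is non-central \cite[Corollary~3.11]{T1}. For global $R$, the group $G$ is dense in every finite product of groups $\Sp_{2n}(R_\pp)$ over distinct primes.

\begin{mydef}
For $v,w,y\in V$ with $\omega(w,y)=0$ and $c\in R$, define elements of $G$ by
\[
\tau_v(c)x=x+c\,\omega(v,x)v,\qquad
\eps(w,y,c)x=x+\omega(w,x)y+\omega(y,x)w+c\,\omega(w,x)w.
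\]
\end{mydef}

We use the same notation over the fraction field. One checks directly that
\begin{equation}\label{rel}
\begin{gathered}
\eps(w,y,c)\,\eps(w,y',c')=\eps(w,y+y',c+c'+\omega(y,y')),\\
\eps(w,y+\alpha w,c)=\eps(w,y,c+2\alpha),\qquad \eps(\lambda w,y,c)=\eps(w,\lambda y,\lambda^2c).
\end{gathered}
\end{equation}
Conjugation acts on the vector arguments. Elements $\tau_v(c)$ and $\eps(w,y,0)$ whose vectors lie in one totally isotropic subspace multiply as the tensors $c\,v\otimes v$ and $w\otimes y+y\otimes w$ add. The root elements are the $\tau_e(c)$ and $\eps(e,ce',0)$, for distinct orthogonal standard basis vectors $e,e'$.

\begin{mydef}
For $s\in G$ put $\CC_s:=s^G(s^{-1})^G$ and $\DD_s:=s^G\CC_s^{\,n+1}$. Let $\CC_s^0\subset\CC_s$ be the set of conjugates of the elements $[\tau_w(c),s]=\tau_w(c)\tau_{sw}(-c)$, with $w$ unimodular and $c\in R$.
\end{mydef}

Both $\CC_s$ and $\CC_s^0$ contain $1$ and are closed under inversion. Elements of $\DD_s$ have norm at most $2n+3$ with respect to $s$.

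In Sections~\ref{models}--\ref{sec_local} we assume $n\geq10^6$. There $R=\OO$ is the ring of integers of a finite extension $L$ of $\mathbb Q_p$, with maximal ideal $\pp=\pi\OO$ and residue field $\FF=\FF_q$. A bar denotes reduction modulo $\pp$, and vectors are called \emph{independent} if their reductions are linearly independent. We use the following standard facts, for which see \cite{Kl,OM}.
\begin{itemize}
\item (Witt's theorem.) Two independent tuples in $V$ with the same Gram matrix lie in the same $G$-orbit.
\item Quadratic forms over $L$ in five variables are isotropic. There is a unique anisotropic form in four variables. It has square determinant and contains every anisotropic ternary form.
\item For odd $q$, an $L$-valued quadratic form $Q$ on an $\OO$-lattice has an orthogonal basis $b_1,b_2,\dots$ with $Q(b_{i+1})\in Q(b_i)\OO$. We call such a basis \emph{ordered}.
\end{itemize}

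\section{Bilinear models of symplectic matrices}\label{models}

\begin{mydef}
A \emph{model} is a free $\OO$-module $M$ of finite rank with a unimodular bilinear form $B$ and a linear map $P:M\to V$ such that
\[
B(x,y)-B(y,x)=\omega(Px,Py).
\]
Define $\phi:V\to M$ by $B(\phi v,y)=\omega(v,Py)$. We call $M$ a model \emph{of} $g_M:=1-P\phi$. It is \emph{balanced} if it has even rank $2m$ and $\det B=(-1)^m$ modulo squares.
\end{mydef}

Put $Q(x)=B(x,x)$, $N=\ker P$ and $U^\perp=\{y\mid B(U,y)=0\}$ for $U\subset M$. Let $B_\pm(x,y)=B(x,y)\pm B(y,x)$. Write $r_\pm$ and $Z_\pm\subset\bar M$ for the rank and radical of $\bar B_\pm$, and $\rho$ for the rank of $\bar P$. Adding an orthogonal summand on which $B$ is symmetric and $P=0$ does not change $g_M$. We call this \emph{padding}.

\begin{Lemma}\label{basic}
Let $M$ be a model and $g=g_M$.
\begin{enumerate}
\item One has $g\in G$ and $B(\phi v,\phi w)=\omega(v,(1-g)w)$. If $M=\OO x$, then $g=\tau_{Px}(Q(x)^{-1})$.
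\item If $B$ is unimodular on $M_1\subset M$ and $M_2=M_1^\perp$, then $g=g_{M_1}g_{M_2}$. Conversely, any two models occur in this way in a model $M_1*M_2$.
\item If $N$ is isotropic, then $M$ contains a model of $g$ of corank $2$ and determinant $-\det B$. Passing to it is called a \emph{reduction}.
\item If $N$ is anisotropic, then $\rk N\leq4$ and $\rk M=\rk(1-g)+\rk N$. If moreover $\det(1-g)\neq0$, then $\det B=\det(1-g)\det(B|_N)$ in $L^*/L^{*2}$.
\item Every element of $G$ has a model.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The two formulas follow from the definition. Further,
\[
\omega(P\phi v,P\phi w)=B_-(\phi v,\phi w)=\omega(v,P\phi w)+\omega(P\phi v,w),
\]
which says that $g$ preserves $\omega$.

(2) Write $\phi v=x_1+x_2$ with $x_i\in M_i$, and let $\phi_i$ belong to $M_i$. Pairing with $M_2$ gives $x_2=\phi_2v$. For $y\in M_1$ we have $B(x_2,y)=\omega(Px_2,Py)$, so $x_1=\phi_1g_{M_2}v$. This gives the product formula. For the converse, extend the forms to $M_1\oplus M_2$ by $B(x_1,x_2)=0$ and $B(x_2,x_1)=\omega(Px_2,Px_1)$.

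(3) Take a primitive isotropic $x\in N$ and an $x'$ with $B(x,x')=1$. Then $M_1=\langle x,x'\rangle$ has determinant $-1$ and $\phi_1V\subset\OO x$. Thus $g_{M_1}=1$, and $M_1^\perp\cong x^\perp/\OO x$ is a model of $g$. Its kernel is $(N\cap x^\perp)/\OO x$.

(4) We have $N=(\phi V)^\perp$. So over $L$ the space $M$ is the orthogonal direct sum of $\phi V$ and $N$. Now use (1).

(5) The group $G$ is generated by transvections. The symmetric plane with $Q(x)=0$, $B(x,y)=1$, $Q(y)=-c$, $Px=v$ and $Py=0$ is a model of $\tau_v(c)$.
\end{proof}

The definition and part (2) also make sense over $L$. There $g$ has the \emph{Wall model} $(1-g)V_L$, with $P$ the inclusion and $B((1-g)v,y)=\omega(v,y)$. Let $Q_g$ be its quadratic form. If $\det(1-g)$ is a unit, then $V$ with this form is a model over $\OO$.

\begin{Lemma}\label{ranks}
Let $M$ be a model of $g$.
\begin{enumerate}
\item If $q$ is odd, then $r_+\geq\rk M-\dim\ker(\bar g+1)$.
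\item Let $q$ be even. If $\bar g^2\neq1$, then $r_->0$. If $\rk M-\rk(1-\bar g)$ is odd, then $\bar Q|_{Z_-}\neq0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $x\in Z_+$ we have $\bar\phi\bar Px=2x$. So for odd $q$, the map $\bar P$ embeds $Z_+$ in $\ker(\bar g+1)$. If $r_-=0$, then $\bar\phi\bar P=0$ and $(1-\bar g)^2=0$. Finally, let $Z=\ker\bar P\subset Z_-$. Then $\bar\phi\bar V=Z^\perp$, so
\[
\rk M-\rk(1-\bar g)=\dim Z+\dim(Z\cap Z^\perp).
\]
This is even if $\bar B|_Z$ is alternating.
\end{proof}

\subsection{Odd residue characteristic}

\begin{Lemma}\label{isotropic}
Let $q$ be odd. Let $\Lambda\subset V$ be a submodule on which $\omega$ has rank at least $8r+40$ modulo $\pp$. Then every $L$-valued quadratic form $Q$ on $\Lambda$ vanishes on some hyperbolic submodule of rank $2r$.
\end{Lemma}

\begin{proof}
Take an ordered basis $b_i$. The vectors of $\langle b_{11},b_{12},\dots\rangle$ which are $\omega$-orthogonal to $b_1,\dots,b_{10}$ form a summand of corank at most $20$. It contains a hyperbolic plane, and we choose a $Q$-orthogonal basis $e,f$ of that plane.

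There are $e'\in\langle b_1,\dots,b_5\rangle$ and $f'\in\langle b_6,\dots,b_{10}\rangle$ with $Q(e')=-Q(e)$ and $Q(f')=-Q(f)$. This is trivial if $Q(b_{11})=0$. Otherwise three of each five coefficients have valuations of equal parity. After scaling these three vectors we get $\pi^j$ times a unimodular ternary form, with $Q(b_{11})\in\pi^j\OO$. Such a form represents all of $\pi^j\OO$.

Now $Q$ vanishes on $\langle e+e',f\pm f'\rangle$, and one of the numbers $\omega(e,f)\pm\omega(e',f')$ is a unit. This settles $r=1$. Passing to the vectors orthogonal to this plane for both forms lowers the rank of $\bar\omega$ by at most $8$, so induction applies.
\end{proof}

Call $g\in G$ \emph{good} if $\det(1-g)$ is a unit or does not belong to $(-1)^nL^{*2}$. In particular, $g$ is good if it fixes a non-zero vector.

\begin{Lemma}\label{odd_model}
For odd $q$, every good $g$ has a balanced model of rank $2n+2$ with $\rho\geq r_-\geq64$.
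\end{Lemma}

\begin{proof}
If $\det(1-g)$ is a unit, pad the Wall model. Assume it is not. A hyperbolic submodule $E$ of rank $70$, with the form $\omega/2$, is a model of the involution $g_E$ which is $-1$ on $E$ and $1$ on its complement.

We can choose $E$ so that $\rk(1-g_Eg)\leq2n-70$. If $\rk(1-g)\leq2n-140$, any $E$ will do. Otherwise Lemma~\ref{isotropic} gives $E\subset(1-g)V_L\cap V$ with $Q_g|_E=0$. The Wall form restricts to $\omega/2$ on $E$, and Lemma~\ref{basic}(2) over $L$ gives the claim.

By padding and reducing, find a model $M_2$ of $g_Eg$ with anisotropic kernel such that $M=E*M_2$ is balanced. Then $\rk M\leq2n+4$ and $r_-\geq70$. If $\rk M=2n+4$, the kernel of $M$ is isotropic, for otherwise Lemma~\ref{basic}(4) would give $\det(1-g)\in(-1)^nL^{*2}$. In that case reduce once, which lowers $r_-$ by at most $4$. Finally pad to rank $2n+2$.
\end{proof}

\subsection{Even residue characteristic}

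\begin{Lemma}\label{even_model}
Let $q$ be even, $g\in G$, $r>\rk(1-g)$ and $\delta\in\OO^*$. Then $g$ has a model of rank $r$ and determinant $\delta$.
\end{Lemma}

\begin{proof}
The units have index $2$ in $L^*/L^{*2}$, which has order at least $8$, and the Hilbert symbol is non-degenerate. So there are units $\alpha,\beta$ for which $A=\langle1,-\alpha,-\beta,\alpha\beta\rangle$ is anisotropic.

By padding, take a model with $\rk M\equiv r\bmod2$ and $(-1)^{(\rk M-r)/2}\det B=\delta$. These conditions survive reductions, and padding with $A$ or with split planes. Reduce until $N$ is anisotropic. If $\rk N\geq3$, pad with $A$ and reduce again; the anisotropic part of $N\perp A$ has dimension at most $1$. Thus we reach $\rk M\leq\rk(1-g)+2$, and parity gives $\rk M\leq r$. Pad with split planes.
\end{proof}

The next lemma uses a variant of Kneser's neighbour construction.

\begin{Lemma}\label{enlarge}
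Let $M$ be a model of $g$ of rank $2n+1$ or $2n+2$. Then $g$ has a model of the same rank and determinant, with $\rho\geq64$, whose image in $\bar V$ contains $\bar P\bar M$.
\end{Lemma}

\begin{proof}
It suffices to enlarge $\bar P\bar M$ when $\rho<64$. The subspace $D=(\ker\bar P)^\perp$ has dimension $\rho$. If $x\in M$ and $\bar x\notin D$, then $x^\perp$ still maps onto $\bar P\bar M$.

Suppose $\rk N\geq70$. Inside a suitable summand of $N$ of rank $5$, find an isotropic $x$ with $\bar x\notin D$. Since $\rk P\leq2n-68$, there is a $v$ orthogonal to $PM$ with $\bar v\notin\bar P\bar M$. Replace $P$ by $P+B(x,\cdot)v$. This is again a model, and its image has gained $\bar v$. It has the same reduction at $x$, so it is a model of $g$.

Suppose $\rk N<70$. Choose a summand $V_1\subset V$ with $\bar V=\bar V_1\oplus\bar P\bar M$. As before, $P^{-1}V_1$ contains an isotropic $x$ with $\bar x\notin D+\bar N$. Write $Px=\pi^jv$ with $v\in V_1$ primitive, and put
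\[
M'=\{y\in M\mid B(x,y)\in\pi^j\OO\}+\OO\pi^{-j}x.
\]
The form $B$ is integral on $M'$, because $B_-(\pi^{-j}x,y)=\omega(v,Py)$. The lattices $M$ and $M'$ have the same covolume, and $PM'\subset V$. So $M'$ is a model of $g$ with the same determinant, whose image has gained $\bar v$.
\end{proof}

\section{Triangular bases and matrix decompositions}

Fix $a\in\OO^*$. An \emph{$a$-pair} is a product $\tau_{v_1}(a)\tau_{v_2}(-a)$ with $\omega(v_1,v_2)\in\OO^*$. An \emph{$a$-quadruple} is a product $\tau_{v_1}(a)\tau_{v_2}(-a)\tau_{v_3}(a)\tau_{v_4}(-a)$ with independent $v_i$. The order of the four signs does not matter, since moving one transvection past another preserves the span of their vectors.

\begin{Proposition}\label{triangular}
Let $M$ be a balanced model of rank $2n+2$ with $r_->0$. Assume one of the following:
\begin{enumerate}
\item $q$ is odd, $r_+\geq3$ and $\rho\geq64$;
\item $\OO=\ZZ_2$, $\bar Q|_{Z_-}\neq0$ and $\rho\geq64$;
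\item $q$ is even and $q\geq4$.
\end{enumerate}
Then $g_M$ is a product of $j$ $a$-quadruples and $n+1-2j$ $a$-pairs, for some $j\leq14$.

In case (1), suppose that $r_+\geq4$, and let $y\in V$ be primitive. Then the first factor can be chosen to be an $a$-quadruple with all $\omega(y,v_i)=0$ and $y,v_1,\dots,v_4$ independent.
\end{Proposition}

A \emph{step} of sign $\sigma=\pm1$ consists of choosing $x\in M$ with $Q(x)=\sigma a^{-1}$, recording the factor $\tau_{Px}(\sigma a)$ and replacing $M$ by $x^\perp$. After equally many steps of each sign, a balanced model is again balanced. A step along a given line $\FF\xi\subset\bar M$ is possible in the following situations.
\begin{itemize}
\item For odd $q$, sign $\sigma$ is possible if $\bar Q(\xi)\in\sigma a\FF^{*2}$.
\item For even $q$, both signs are possible if $\bar Q(\xi)\neq0$ and $\xi\notin Z_-$. This is Hensel's lemma, as $\bar B_-$ is the polar form of $\bar Q$.
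\item For $\OO=\ZZ_2$ and $r_->0$, at least one sign is possible if $\bar Q(\xi)=1$ and $\xi\in Z_-$.
\end{itemize}
For the last point, lift $\xi$ to $x$. Then $Q(x+2y)=Q(x)+4(Q(y)+\frac12B_+(x,y))$. The bracket is integral, and it takes an odd value because $\bar Q$ is not additive. One of $Q(x)$ and $Q(x)+4$ is $\pm a^{-1}$ modulo $8$, and we rescale.

Assume for the next two lemmas that $q$ is odd or $\OO=\ZZ_2$. Call $M$ \emph{rich} if $r_->0$ and
\[
r_+\geq3\quad(q\text{ odd}),\qquad\qquad r_-\geq6\ \text{ or }\ \bar Q|_{Z_-}\neq0\quad(q=2).
\]
For odd $q$, recall that a quadratic form of rank at least $2$ takes values in a given non-zero square class on a proportion at least $(q-1)^2/(2q^2)$ of all vectors.

\begin{Lemma}\label{rich}
Let $M$ be rich.
\begin{enumerate}
\item Let $\alpha\in\FF^*$ and let $\ell\neq0$ be a linear form on $\bar M$. The vectors $\xi$ with $\bar Q(\xi)\in\alpha\FF^{*2}$ and $\ell(\xi)\neq0$ have proportion at least $2^{-5}$.
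\item If $\xi$ avoids two affine subspaces of dimension at most $6$, a step along $\xi$ preserves richness. For odd $q$ it also preserves the condition $r_+\geq4$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) For $q\geq5$ the proportion is at least $\frac8{25}-\frac15$. For $q=3$ the set is the support of $\ell(1-(\bar Q-\alpha)^2)$, and for $q=2$ it is the support of $\ell\bar Q$. A non-zero polynomial function of degree at most $5$ over a finite field has support of proportion at least $2^{-5}$. So it suffices to find one vector.

Let $q=3$. As $\langle1,1\rangle\cong\langle-1,-1\rangle$, the space $\bar M/Z_+$ has an orthogonal basis $e_1,\dots,e_r$ with $r\geq3$ and $\bar Q(e_i)=\alpha$ for $i<r$. One of $e_r$ and $e_1+e_2+e_r$ also has value $\alpha$. Hence the vectors of value $\alpha$ span $\bar M$.

Let $q=2$. If $\bar Q$ vanishes where $\ell=1$, then $\bar Q=\ell'(\ell+\ell')$ for a linear form $\ell'$. Such a model is not rich.

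(2) A step lowers $r_\pm$ by at most $2$. If $\bar B(\xi,Z_\pm)\neq0$, then $r_\pm$ is unchanged and the new radical is $Z_\pm\cap\xi^\perp$. The vectors failing this condition form a subspace of dimension $r_\pm$, which we exclude if $r_\pm\leq6$. For $q=2$ these two subspaces agree. In that case, if $r_-\leq6$, we also exclude the coset on which $\bar B(\xi,\cdot)$ restricts to the linear function $\bar Q|_{Z_-}$.
\end{proof}

\begin{Lemma}\label{endgame}
A rich balanced model of rank $20$ can be exhausted by five groups of four steps, each group having two steps of either sign.
\end{Lemma}

\begin{proof}
Let $d$ denote the current rank.

\emph{Let $q$ be odd.} We take steps of alternating signs and keep $r_+\geq2$ down to $d=2$. A hyperplane violates this only if $r_+\in\{2,3\}$ and it contains $Z_+$, and for $r_+=3$ it must be tangent to the conic. So at most $q+1$ lines $\FF\xi$ are forbidden. At least $q^{d-2}(q-1)/2$ lines have the required square class, which is more unless $q=d=3$. In that case the remaining plane has the non-square determinant $-1$. A plane with $r_+\leq1$ has square determinant, so no admissible line is forbidden. For $d=2$ the form represents $a^{-1}$, and the determinant forces the last sign.

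\emph{Let $\OO=\ZZ_2$.} Write $(*)$ for the condition that $r_->0$ and $\bar Q|_{Z_-}\neq0$. We first reach $d=4$ with $(*)$, using only vectors outside $Z_-$, so that the signs can alternate.

Suppose $(*)$ fails, so that $r_-\geq6$ and $\bar Q|_{Z_-}=0$. If $Z_-\neq0$, Lemma~\ref{rich}(1) gives $\xi$ with $\bar Q(\xi)=1$ and $\bar B(\xi,Z_-)\neq0$, and this step keeps $r_-$. If $Z_-=0$, define $\xi^*$ by $\bar B_-(\xi^*,\cdot)=\bar B(\xi,\cdot)$. Each of the non-degenerate forms $\bar Q(\xi)$ and $\bar Q(\xi^*)$ equals $1$ on a proportion at least $7/16$. Their sum equals $1$ on a proportion at most $3/4$. So some $\xi$ has $\bar Q(\xi)=\bar Q(\xi^*)=1$. After this step the radical is $\FF\xi^*$, so $(*)$ holds and $d\geq5$.

Suppose $(*)$ holds and $d\geq5$. The vectors outside $Z_-$ with $\bar Q=1$ have proportion $(1-2^{-r_-})/2$. To keep $(*)$ it suffices that $\bar B(\xi,\cdot)|_{Z_-}\neq\bar Q|_{Z_-}$ and, if $r_-=2$, that $\bar B(\xi,Z_-)\neq0$.
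\begin{itemize}
\item If $r_-=2$, this excludes at most $8$ of at least $12$ vectors.
\item If $r_-\geq4$ and $\dim Z_-\geq2$, it excludes a proportion at most $1/4<15/32$.
\item If $\dim Z_-=1$, take $\xi$ with $\bar Q(\xi)=1$ in the complement $Z_-^\perp$ of $Z_-$.
\end{itemize}

For $d=4$ we have $r_-=\dim Z_-=2$. Let $\zeta$ be the non-zero isotropic vector in $Z_-$. Step along a $\xi$ with $\bar Q(\xi)=\bar B(\xi,\zeta)=1$, and then along the new radical, on which $\bar Q\neq0$. These steps have some signs $\sigma_1,\sigma_2$. The remaining plane has $r_-=2$, so a step of sign $-\sigma_1$ is possible. The determinant forces the last sign to be $-\sigma_2$.
\end{proof}

We can now prove Proposition~\ref{triangular}:

\begin{proof}
Suppose a step of sign $+1$ uses $x$ with $\bar x\notin Z_-$. Then $\ell=\bar B_-(\bar x,\cdot)$ is non-zero on $\bar x^\perp$. A following step of sign $-1$ with $\ell\neq0$ completes an $a$-pair. For even $q$, that second vector must also avoid the radical of $\bar B_-$ on $\bar x^\perp$. We account for this as follows.

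First consider case (3), and let $d\geq4$ be the current even rank. We look for a plane $U\subset\bar M$ on which $\bar B$ and $\bar B_-$ are non-degenerate, with $\bar B_-|_{U^\perp}\neq0$, reached by two permitted steps. The vectors $\xi$ with $\bar B_-|_{\xi^\perp}=0$ lie in a subspace of dimension at most $2$. The zeros of a non-zero quadratic form have proportion at most $(2q-1)/q^2\leq7/16$. At each of the two steps the rank is at least $3$, and we must avoid the quadric, that subspace, the radical and at most one hyperplane. Their proportions add up to at most $\frac7{16}+\frac14+\frac1{16}+\frac14=1$, and all of them contain $0$. So both steps are possible and keep $r_->0$. In rank $2$ the first step is possible and the determinant forces the second. Thus $g_M$ is a product of $a$-pairs.

Now consider cases (1) and (2), and suppose that $M$ is rich of rank at least $21$. By Lemma~\ref{rich}, a step can keep richness, avoid a given hyperplane, and in addition avoid two subspaces of codimension at least $8$. Its sign can be prescribed if $q$ is odd or if the hyperplane contains $Z_-$.

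We claim that in rank at least $22$ an $a$-pair can be split off, keeping richness, with each of its two vectors avoiding a given subspace of codimension at least $8$. For odd $q$ this is now clear. For $q=2$, let $M'=x^\perp$ be the model after the first step, with invariants $r_-'$ and $Z_-'$. There are three possibilities for the second step.
\begin{itemize}
\item If $\ell$ vanishes on $Z'_-$, the hyperplane $\ker\ell$ contains the radical.
\item If $r_-'\geq8$, we exclude $Z_-'$ as a further subspace.
\item Otherwise $r_-'\leq6$ and $r_-\leq8$. We prevent this case by requiring $\bar B(\bar x,Z_-)\neq0$ whenever $r_-\leq8$, which excludes a subspace of dimension at most $8$. Then $Z'_-\subset Z_-\subset\ker\ell$.
\end{itemize}
This proves the claim. We proceed in stages.

\emph{Stage 0} is needed only if $y$ is given. Take four steps of alternating signs, each inside a summand of corank $1$ on which $\omega(y,P\,\cdot)$ vanishes. There $\bar Q$ has rank at least $2$, so a proportion at least $2/9$ of the vectors has the right square class. Hence we can keep richness and $r_+\geq4$. We can also keep $y,v_1,\dots,v_i$ independent, which excludes a subspace of codimension at least $\rho-4$ in $\bar M$. Afterwards $\rho\geq60$.

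\emph{Stage 1.} While $\dim\ker\bar P\geq9$, split off $a$-pairs using vectors which are not orthogonal to the current $\ker\bar P$. Each such step lowers $\dim\ker\bar P$ and keeps $\rho$.

\emph{Stage 2.} While $\ker\bar P\neq0$, split off $a$-quadruples. Choose the first vector non-orthogonal to $\ker\bar P$, with whichever sign is possible. Prescribe the other three signs so that there are two of each, and keep the images independent. This happens at most $8$ times, so afterwards $\bar P$ is injective and $\rk M=\rho\geq28$.

\emph{Stage 3.} Split off $a$-pairs until the rank is $20$, and apply Lemma~\ref{endgame}. As $\bar P$ is injective, this gives five $a$-quadruples.
\end{proof}

When $r_+$ and $r_-$ are both large, any small form can be split off:

\begin{Lemma}\label{embed}
Let $q$ be arbitrary, $\rk M\geq100$ and $r_\pm\geq40$. Then every unimodular bilinear form of rank $r\leq4$ is isometric to a submodule $U\subset M$ such that $\bar P$ is injective on $\bar U$ and $U^\perp$ again has $r_\pm\geq40$.
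\end{Lemma}

\begin{proof}
For $(\alpha,\beta)\neq0$, the form $\alpha\bar B(x,y)+\beta\bar B(y,x)$ has rank at least $40$. For $\alpha^2=\beta^2$ this is the hypothesis. Otherwise its left kernel is totally isotropic for $\bar B$.

Choose $x_1,\dots,x_r\in\bar M$ uniformly at random. Each non-trivial combination of the $\bar B(x_i,x_j)$ is a quadratic form on $\bar M^r$ of polar rank at least $40$. Its normalized Gauss sum has modulus at most $q^{-20}$. So the required Gram matrix occurs with probability at least $q^{-16}-q^{-20}$.

The $2r$ linear forms $\bar B(x_i,\cdot)$ and $\bar B(\cdot,x_i)$ are dependent with probability at most $q^{8-40}$. If $r_\pm<48$, the restrictions of the $\bar B(x_i,\cdot)$ to $Z_\pm$ are dependent with probability at most $q^{4-52}$. So some tuple has the required Gram matrix and none of these dependences.

The first independence lets us lift the tuple by Hensel's lemma. It also shows $\bar U\cap Z_-=0$, so $\bar P$ is injective on $\bar U$. The second shows that $r_\pm$ is unchanged if $r_\pm<48$. Otherwise $r_\pm$ drops by at most $8$.
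\end{proof}

\section{Rings of $p$-adic integers}\label{sec_local}

Put $\nu:=2\cdot10^5$. We prove the first part of Theorem~\ref{local} in the following form.

\begin{Theorem}\label{local_precise}
Assume that $q>2$ or $\OO=\ZZ_2$. If $\bar s$ is non-central, then
$G=s^G\,\CC_s^{\,\nu}\,(\CC_s^0)^{n+1-\nu}$.
\end{Theorem}

The main case is that $\bar s$ is a transvection. The element $s$ itself need not fix any non-zero vector, and the next two lemmas deal with this.

\begin{Lemma}\label{pieces}
Let $\bar s$ be a non-trivial transvection. There are $a\in\OO^*$ and $\mu\in\pp$ with the following properties.
\begin{enumerate}
\item Every $a$-pair lies in $\CC_s^0$.
\item If $q$ is odd or $\OO=\ZZ_2$, every $a$-quadruple lies in $\CC_s^{\,2}$.
\item Let $q$ be odd and let $h$ be an $a$-quadruple with vectors $v_i$. If all $\omega(y,v_i)=0$ and $y,v_1,\dots,v_4$ are independent, then $\tau_y(c)h\in\CC_s^{\,2}$ for all $c\in\mu\OO$.
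\item If $q$ is odd, then $X:=(s-1)(s+1)^{-1}$ is congruent modulo $\mu$ to an element $X_0\in\mathfrak{sp}_{2n}(\OO)$ of rank at most $16$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $w$ with $b=\omega(w,sw)\in\OO^*$. Put $H=\langle w,sw\rangle$ and $Y=H^\perp\cap s^{-1}H^\perp$, with complements taken for $\omega$. Then $Y$ is a summand of $V$ of corank at most $3$, and $s\equiv1\bmod\pp$ on $H^\perp$.

For a unit $\lambda$ put $a=-b/\lambda$, $v=(sw-\lambda w)/b$ and $t=\tau_v(a)$. Then $\omega(w,v)=1$. The element $t^{-1}s$ sends $w$ to $\lambda w$ and agrees with $s$ on $Y$. For $y\in Y$ and $c\in\OO$, the relations \eqref{rel} therefore give
\begin{equation}\label{comm}
[\eps(w,y,c),s]=\tau_{v+y+cw}(a)\,\tau_v(-a)\,\eps\big(tw,\ y-\lambda sy,\ c(1-\lambda^2)-\lambda\omega(y,sy)\big).
\end{equation}
Note that $\omega(v+y+cw,v)=c$.

Taking $\lambda=1$ and $y=0$, Witt's theorem gives (1) for $a=-b$. For even $q$ the set of $a$-pairs does not depend on $a$, since a balanced plane with $r_-=2$ represents every unit. So in that case (1) holds for every $\lambda$.

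Now let $q$ be odd or $\OO=\ZZ_2$. We claim that there are $\lambda,\mu,\gamma$ such that, for every $c$,
\begin{equation}\label{tail}
\tau_{v_1}(a)\,\tau_{v_2}(-a)\,\eps(w',\mu z,\gamma)\in\CC_s
\end{equation}
for some independent $v_1,v_2,w',z$ with $\omega(v_1,v_2)=c$ and $\omega(w',z)=0$. For odd $q$ we claim moreover that $\lambda=1$, $\gamma=0$ and $\omega(z,v_i)=0$.

\emph{Let $q$ be odd} and $\lambda=1$. The summand $Y_0=(1-X)^{-1}Y$ consists of the $y_0$ with $y_0,Xy_0\in H^\perp$. Take an ordered basis $b_i$ of $Y_0$ for the symmetric form $\omega(\cdot,X\cdot)$. Choose a primitive isotropic $y_1\in\langle b_1,\dots,b_5\rangle$, and put $Y_1=\langle b_6,b_7,\dots\rangle$. By Lemma~\ref{isotropic}, the form vanishes on a plane $\langle e,f\rangle\subset Y_1$ which is $\omega$-orthogonal to $y_1$ and has $\omega(e,f)=1$.

Put $y_0=y_1+e$ and $y=(1-X)y_0$. Write $y-sy=-2Xy_0=\mu z$ with $z\in H^\perp$ primitive, so $\mu\in\pp$. If $\mu\neq0$, then $\omega(y_0,z)=\omega(f,z)=0$. If $\mu=0$, choose $z$ with these properties. As $\omega(y_0,f)=1$, the vectors $y,z$ are independent. They are also orthogonal, so \eqref{comm} gives \eqref{tail}.

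Some coordinate of $y_1$ is a unit, so $\omega(b_i,Xb_i)\in\mu\OO$ for some $i\leq5$. Thus $\omega(\cdot,X\cdot)$ vanishes modulo $\mu$ on $Y_1$, which has corank at most $8$. Replacing this block of its Gram matrix by $0$ proves (4).

\emph{Let $\OO=\ZZ_2$.} If $1-\lambda s$ vanishes on $Y$ for some $\lambda$, then $\lambda^2=1$, the last factor in \eqref{comm} is trivial, and we take $\mu=\gamma=0$. Otherwise, by compactness, we can choose $\lambda$ so that $(1-\lambda s)|_Y$ is divisible by the highest possible power $\mu$ of $2$. Write it as $\mu D$. Then $\ker\bar D$ and $\ker(\bar D-1)$ are proper subspaces of $\bar Y$; the second is proper because otherwise $\lambda+\mu$ would be a better choice. For $\bar y$ outside both, the vectors $y,Dy$ are independent.

From $\lambda^2\omega(y,y')=\omega(y-\mu Dy,y'-\mu Dy')$ we get $1-\lambda^2=\mu\kappa$ with $\kappa\in\ZZ_2$ and
\[
\omega(Dy,y')+\omega(y,Dy')\equiv\kappa\,\omega(y,y')\bmod2.
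\]
The last factor in \eqref{comm} is $\eps(tw,\mu Dy,\mu(c\kappa+\theta(y)))$, where $\theta(y)=\omega(y,Dy)$. By \eqref{rel}, only the parity of $c\kappa+\theta(y)$ matters, since we may take $z=Dy+\alpha\,tw$. If $\kappa$ is even, use one fixed $y$ for all $c$. If $\kappa$ is odd, then $\bar\theta$ has polar form $\bar\omega$, so it takes each value on at least a quarter of $\bar Y$. The two kernels are then totally isotropic, hence of dimension at most $n$. So we can make $c\kappa+\theta(y)$ even for every $c$. This proves \eqref{tail}.

Finally, let $v_1,\dots,v_4$ be independent. Choose $w',z$, independent together with the $v_i$, such that $(v_1,v_2,w',z)$ and $(v_4,v_3,w',z)$ both have Gram matrices occurring in \eqref{tail}. This only prescribes $\omega(w',z)=0$ and the pairings of $w',z$ with the $v_i$, so it is possible. With $\eta=\eps(w',\mu z,\gamma)$, Witt's theorem shows that
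\[
\tau_{v_1}(a)\tau_{v_2}(-a)\,\eta\qquad\text{and}\qquad\eta^{-1}\,\tau_{v_3}(a)\tau_{v_4}(-a)
\]
lie in $\CC_s$. This proves (2). For (3), take for $z$ the vector $y$ given there, and use $w'+\alpha z$ in the first factor. This multiplies the product by $\tau_z(2\alpha\mu)$.
\end{proof}

\begin{Lemma}\label{first_letter}
Let $q$ be odd, let $s,\mu$ be as in Lemma~\ref{pieces}, and let $g\in G$. There is an $s'\in s^G$ such that $g'=s'^{-1}g$ satisfies $\bar g'\neq-1$, and either $g'$ is good or $\mu(1-g')^{-1}$ has an entry outside $\pp$.
\end{Lemma}

\begin{proof}
If $-\bar g$ is a non-trivial transvection, choose $\bar s'$ to commute with it and to have a different centre. Then $-\bar g'$ is unipotent and non-trivial, and we are done. Otherwise $\bar g'\neq-1$ for every $s'$. Suppose that the assertion fails.

Put $\Phi(X')=(g-1)-(g+1)X'$. For corresponding conjugates $s'$ of $s$ and $X'$ of $X$, we have
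\[
g'-1=s'^{-1}\Phi(X')(1-X')^{-1},\qquad\det(1-X')\equiv1\bmod\pp.
\]
So $\det\Phi(X')$ lies in the open set $\Omega=\pp\cap(-1)^nL^{*2}$, and $\mu\Phi(X')^{-1}\equiv0\bmod\pp$. Hence $\det\Phi(X'_0)\in\Omega$ for all conjugates $X_0'$ of $X_0$. By compactness this persists under a small change of $g$, so we may assume $\det(g-1)\neq0$. Put $\Theta=(g-1)^{-1}(g+1)\in\mathfrak{sp}_{2n}(L)$.

Diagonalize $X_0=\sum_{i=1}^{16}a_i\,\omega(b_i,\cdot)b_i$, with independent $b_i$ and $a_1\in\OO^*$. Let $v\in V$. By Lemma~\ref{isotropic}, the symmetric form $\omega(\cdot,\Theta\cdot)$ vanishes on a hyperbolic $E$ of rank $32$ which is orthogonal to $v$ for both forms. Choose independent $b'_i\in E$ with the Gram matrix of the $b_i$, and replace $b_1'$ by $b_1'+v$. By Witt's theorem this defines a conjugate $X_0'$, and
\[
\det\Phi(X'_0)=\det(g-1)\det\big(\delta_{ij}-a_j\omega(b_i',\Theta b_j')\big)=\det(g-1)\big(1-a_1\omega(v,\Theta v)\big).
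\]

Taking $v=0$ gives $\det(g-1)\in\Omega$. So $\Theta=1+2(g-1)^{-1}$ is not integral, and $\theta=-a_1\omega(v,\Theta v)\notin\OO$ for some $v$. Also $1+\theta x^2$ is a square for all $x\in\OO$. Taking $x=1$ shows that $\theta$ is a square. Hence $1+x^2$ is a square for all $x\in\OO$. This is impossible, since a non-square of $\FF$ is a sum of two squares.
\end{proof}

We are ready to prove Theorem~\ref{local_precise}:

\begin{proof}
Let $g\in G$. We may replace $(s,g)$ by $(-s,-g)$. So we may assume that either $\bar s$ is a transvection or $\rk(\bar s-\lambda)\geq2$ for all $\lambda\in\FF$.

\emph{Case 1: $\bar s$ is a transvection and $q$ is odd.} Take $g'$ from Lemma~\ref{first_letter}. If $g'$ is good, its model from Lemma~\ref{odd_model} has $r_+\geq3$ by Lemma~\ref{ranks}. Proposition~\ref{triangular} and Lemma~\ref{pieces} then finish the proof.

Suppose $g'$ is not good. The alternating part of the Wall form $\omega((1-g')^{-1}\cdot,\cdot)$ is integral, so there is a primitive $y$ with $\mu Q_{g'}(y)\notin\pp$. Put $c=Q_{g'}(y)^{-1}\in\mu\OO$ and write $g'=\tau_y(c)g''$. Then $g''$ fixes $(1-g')^{-1}y$, so it is good. The generalized $1$-eigenspace of $\bar g''$ is non-zero and of even dimension. So the model of $g''$ from Lemma~\ref{odd_model} has $r_+\geq4$ by Lemma~\ref{ranks}. Apply the last part of Proposition~\ref{triangular}, and absorb $\tau_y(c)$ by Lemma~\ref{pieces}(3).

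\emph{Case 2: $\bar s$ is a transvection and $q$ is even.} By Proposition~\ref{triangular} and Lemma~\ref{pieces}, it suffices to find $g'=s'^{-1}g$, with $s'\in s^G$, which has a balanced model of rank $2n+2$ with $r_->0$, $\rho\geq64$ and $\bar Q|_{Z_-}\neq0$.

Suppose $\bar g\neq1$. The conjugates of $\bar s$ are the involutions $t_v=\tau_v(c)$, for a fixed $c$ and all $v\neq0$. If $(t_v\bar g)^2=1$ for all $v$, then $\bar g^2=t_{\bar gv}t_v$. The image of $\bar g^2-1$ would then have dimension at most $2$ and contain every $v$ moved by $\bar g$, which is absurd. So we can arrange $\bar g'^2\neq1$. Lemmas~\ref{even_model} and~\ref{enlarge} give a model of $g'$ of rank $2n+1$ with $\rho\geq64$, and $r_->0$ by Lemma~\ref{ranks}. Pad it with one vector to make it balanced. This vector gives $\bar Q|_{Z_-}\neq0$.

Suppose $\bar g=1$, and take $s'=s$. Choose $v$ with $\omega(v,g'v)\in\OO^*$. For an $a$-pair $z$, the form $u\mapsto\omega(u,zu)$ represents every unit by Lemma~\ref{basic}(1). By Witt's theorem we can therefore choose $z$ with $zv=g'v$. Lemma~\ref{even_model} gives a balanced model $M_2$ of $z^{-1}g'$ of rank $2n$. Apply Lemma~\ref{enlarge} to $U*M_2$, where $U$ is the rank $2$ model of $z$. The result has $r_->0$ because of $U$. It has $\bar Q|_{Z_-}\neq0$ by Lemma~\ref{ranks}, since $\rk(1-\bar g')=1$.

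\emph{Case 3: $\rk(\bar s-\lambda)\geq2$ for all $\lambda$.} There are $w_1,w_2$ such that $w_1,w_2,sw_1,sw_2$ are independent. Indeed, let $W=\langle u,\bar su\rangle\subset\bar V$ be a plane. If it cannot be extended in this way, then $\bar sx\in W+\FF x$ for all $x\notin W$. This forces $(\bar s-\lambda)\bar V=W$ for some $\lambda$. Then take $\bar w_1,\bar w_2$ independent modulo $W$ and mapping to a basis of $W$ under $\bar s-\lambda$.

The elements $z=[\tau_{w_1}(1),s]\in\CC^0_s$ and $z'=[\tau_{w_1}(1)\tau_{w_2}(1),s]\in\CC_s$ have models of ranks $2$ and $4$ with $\bar P$ injective. By Witt's theorem, any isometric model with $\bar P$ injective gives a conjugate element.

Let $M_1$ be a model whose form is the orthogonal sum of $20$ planes $\left(\begin{smallmatrix}1&0\\c&-1\end{smallmatrix}\right)$, with $c=1$ for even $q$ and $c=2$ for odd $q$. By Lemma~\ref{basic}, the element $g$ has a model $M_1*M_2$ of rank at most $2n+44$, and it has $r_\pm\geq40$. Using Lemma~\ref{embed}, split off $\nu$ conjugates of $z'$ and then conjugates of $z$, stopping once the rank is below $100$. At most $n+22-2\nu$ conjugates of $z$ occur.

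The remaining factor and $z$ can both be conjugated into $\Sp_{200}(\OO)$, which $z$ then normally generates. By \cite[Theorem~2]{T2}, one has $\Delta_1(\Sp_{200}(\OO))\leq576\cdot298$. So the total number of factors from $\CC_s^0$ is at most $n+22-2\nu+171648\leq n+1-\nu$.
\end{proof}

\section{Rings of S-algebraic integers}

From now on $R$ is a ring of S-algebraic integers in $K$. We need one bounded generation result. It is Trost's bound for the elementary congruence subgroup, which builds on work of Gvozdevsky \cite{Gv}. Under the stated hypothesis that subgroup is the full congruence subgroup, by \cite[Theorem~3.6, Corollary~12.5]{BMS}.

\begin{Theorem}\cite[Theorem~3.1]{T3}\label{relative}
Let $m\geq2$, and let $I$ be a non-zero proper ideal of $R$. Assume that $K$ has a real embedding or that $I$ is coprime to $m(K)$. Then every element of $\Sp_{2m}(R)$ congruent to $1$ modulo $I$ is a product of at most $180d(R)+26+15(m-2)$ conjugates of root elements with parameters in $I$.
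\end{Theorem}

This already gives the first part of Theorem~\ref{global}:

\begin{proof}
Let $T=\{s_1,\dots,s_k\}$ normally generate $G$, and let $\pp$ be a prime. We start with the classical double commutator argument. Choose $s\in T$ and $w$ such that $z=[\tau_w(1),s]$ is non-trivial modulo $\pp$. Take a hyperbolic submodule orthogonal to $w$ and $sw$, with symplectic basis $e,f,e',f'$. In its complement choose $b,b'$ with $\beta_\pp:=\omega(b',zb-b)\notin\pp$. For $x\in R$,
\begin{align*}
[\eps(e',xb',0),[z,\eps(e,b,0)]]&=\eps(e,x\beta_\pp e',0),\\
[\eps(e,\beta_\pp e',0),\tau_{f'}(x)]&=\eps(e,x\beta_\pp f',0)\,\tau_e(x\beta_\pp^2).
\end{align*}
So all root elements with parameter in $\beta_\pp^2R$ have norm at most $24$.

Sum the ideals $\beta_\pp^2R$ over the primes dividing $m(K)$, or use one arbitrary prime if there are none. The sum contains a non-zero proper ideal $I$ coprime to $m(K)$. By Theorem~\ref{relative}, all elements of $G(I)$ have norm at most $C(K)n$.

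The primes dividing $I$ have odd residue characteristic, so at each of them Theorem~\ref{local_precise} applies to some $s_i$. Approximating the conjugating elements gives $G=G(I)\DD_{s_1}\cdots\DD_{s_k}$.
\end{proof}

It remains to remove the factor $G(I)$. We say that a statement holds for \emph{sufficiently divisible} vectors or scalars if it holds on $\iota V$ or $\iota R$ for some non-zero $\iota\in R$. The next lemma shows that two commutators sharing a vector can absorb a transvection at no cost.

\begin{Lemma}\label{block}
Let $s,s'\in G$ be non-central, let $\sigma=\pm1$, and let $\Pi$ be a finite set of primes. For $\pp\in\Pi$, let $z_\pp$ lie in $\CC_s^0$ or $\CC_{s'}^0$, formed over $R_\pp$. Then there are $z\in G$, arbitrarily close to all $z_\pp$, and a subspace $W\subset V_K$ of dimension at most $5$, such that
\[
\tau_y(\sigma)z\in\CC_s\CC_{s'}\quad\text{for all sufficiently divisible }y\text{ orthogonal to }W.
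\]
Moreover, $W$ can be chosen to meet a given subspace of dimension at most $15$ trivially.
\end{Lemma}

\begin{proof}
We may assume $\Pi\neq\emptyset$. Write $z_\pp=h_\pp[\tau_{w_\pp}(c_\pp),s]h_\pp^{-1}$, or the same with $s'$, and call $\pp$ of type $s$ or $s'$ accordingly. In the $G$-orbit of a basis vector, choose $w$ close to $w_\pp$ at the primes of type $s$, and $w'$ close to $w_\pp$ at those of type $s'$. We can arrange that they are not eigenvectors of $s$ and $s'$ respectively.

Choose $h_0\in G$ with $h_0w'=sw$. Choose $h\in G$ close to $h_\pp$ at the primes of type $s$ and close to $h_\pp h_0^{-1}$ at the others. Put $e=hw$, $f=hsw$, $e'=hh_0s'w'$ and
\[
z=\tau_e(c)\tau_f(-c)\cdot\tau_f(c')\tau_{e'}(-c')\in\CC_s\CC_{s'}.
\]
This is close to $z_\pp$ if $(c,c')$ is close to $(c_\pp,0)$ or $(0,c_\pp)$, according to the type.

We can also arrange $cc'(c-c')\in\sigma K^{*2}$. First choose an approximation $(c_0,c_0')\in R^2$ for which $\theta=\sigma c_0c_0'(c_0-c_0')$ is a non-zero square in $K_\pp$ for all $\pp\in\Pi$. This is possible because the coordinate near $0$ can be taken much smaller than the other one, and in any square class. Then choose $\kappa\in K$, integral outside $\Pi$, with $\theta\kappa^2$ close to $1$ on $\Pi$. Put $(c,c')=\theta\kappa^2(c_0,c'_0)$, so that $cc'(c-c')=\sigma\theta^4\kappa^6$.

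Choose $b,b'\in V_K$ with $\omega(b,e)=\omega(b',e')=0$ and $\omega(b,f)=\omega(b',f)=1$. Let $W=\langle e,f,e',b,b'\rangle$. For sufficiently divisible $y$ orthogonal to $W$, the elements $\eps(b,c'y,0)$ and $\eps(b',cy,0)$ lie in $G$. Conjugating the two halves of $z$ by them shows that $\CC_s\CC_{s'}$ contains
\[
\tau_e(c)\tau_{f+c'y}(-c)\cdot\tau_{f+cy}(c')\tau_{e'}(-c')=\tau_y\big(cc'(c-c')\big)\,z.
\]
Rescaling $y$ proves the first assertion.

Suppose $W$ meets the given subspace $W_0$. Conjugate $z$ by $\tau_u(1)$, where $u\in V$ is small on $\Pi$, lies outside $W+W_0$ and is not orthogonal to $W\cap W_0$. This lowers $\dim(W\cap W_0)$, and we repeat.
\end{proof}

We also need a standard stability argument in the style of \cite{BMS}. For a symplectic $R$-lattice $\Lambda$, let $\Gamma(\Lambda,\iota)$ be its principal congruence group of level $\iota R$.

\begin{Lemma}\label{stability}
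Let $\Lambda=\langle e,f\rangle\perp\Lambda'$, with $\omega(e,f)=1$ and $\Lambda'\neq0$ hyperbolic. Let $\iota\neq0$ be a non-unit of $R$. Put $U_e=\{\eps(e,b,c)\mid b\in\iota\Lambda',\,c\in\iota R\}$, and define $U_f$ likewise. Then
$\Gamma(\Lambda,\iota^2)\subset U_eU_fU_eU_f\,\Gamma(\Lambda',\iota)$.
\end{Lemma}

\begin{proof}
Let $g\in\Gamma(\Lambda,\iota^2)$ and $gf=\alpha e+\beta f+u$ with $u\in\Lambda'$. Then $\beta\neq0$. Applying $\eps(e,b,0)$ replaces $u$ by $u'=u+\beta b$ and $\alpha$ by $\alpha'=\alpha+\omega(b,u)$. Choose $b\in\iota\Lambda'$ so that the coordinates of $u'$ generate an ideal containing $\iota\beta$. To do so, make the first coordinate non-zero, and adjust the second at its prime divisors by the Chinese Remainder Theorem.

The ideal generated by $\alpha'$ and $u'$ then contains $\iota\beta$, the coordinates of $u$, and $\alpha$. So it contains $\iota$. Since $\beta-1\in\iota^2R$, an element of $U_f$ changes $\beta$ to $1$. An element of $U_e$ then moves the vector to $f$. Finally, the stabilizer of $f$ in $\Gamma(\Lambda,\iota)$ is $U_f\Gamma(\Lambda',\iota)$.
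\end{proof}

We now prove the upper bound in the second part of Theorem~\ref{global}:

\begin{proof}
Take a normally generating set with at most $k$ elements. Discarding central elements and repeating others, we get non-central $s_1,\dots,s_k$ such that modulo each prime some $s_i$ is non-central. We show that every $g\in G$ lies in $\DD_{s_1}\cdots\DD_{s_k}$. By hypothesis, Theorem~\ref{local_precise} applies to every $R_\pp$.

\emph{Step 1: Approximation.} Let $\Pi$ be the finite set of primes modulo which $s_k$ is central. For $\pp\notin\Pi$ we have $\DD_{s_k}(R_\pp)=\Sp_{2n}(R_\pp)$. So the morphism $\Sp_{2n}^{2n+3}\to\Sp_{2n}$ which parametrizes $\DD_{s_k}$ by conjugating elements is dominant. In characteristic $0$ it is therefore submersive on a dense Zariski-open set. Hence $\DD_{s_k}(R_\pp)$ has an interior point $d_\pp$ for every $\pp\in\Pi$.

Put $J=17(n+1-\nu)$. As $k\geq35$, we can write
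\[
\DD_{s_1}\cdots\DD_{s_{k-1}}=\mathcal B_1\cdots\mathcal B_J\,\mathcal Y.
\]
Here each set $\CC_{s_{2l-1}}\CC_{s_{2l}}$ with $l\leq17$ occurs $n+1-\nu$ times among the $\mathcal B_j$, and $\mathcal Y$ is the product of the remaining classes.

For $\pp\in\Pi$, some $s_i$ with $i<k$ is non-central modulo $\pp$. Take all commutators belonging to the other generators to be trivial, and apply Theorem~\ref{local_precise} to $s_i$. This gives
\[
gd_\pp^{-1}=z_{1,\pp}\cdots z_{J,\pp}\,h_\pp,\qquad h_\pp\in\mathcal Y(R_\pp),
\]
where $z_{j,\pp}$ lies in $\CC^0_s$ for one of the two generators $s$ of $\mathcal B_j$.

Approximate the $h_\pp$ by one $h\in\mathcal Y$. For $j=1,\dots,J$ in turn, approximate the $z_{j,\pp}$ by an element $z_j$ from Lemma~\ref{block}, with sign $\sigma_j=(-1)^{j-1}$. Let $W_j$ be the image of its subspace under $z_1\cdots z_{j-1}$. We arrange that the sum of any four consecutive $W_j$ is direct. With $z=z_1\cdots z_J$ and close enough approximations,
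\begin{equation}\label{everywhere}
(zh)^{-1}g\in\DD_{s_k}(R_\pp)\quad\text{for every prime }\pp.
\end{equation}
Let $\mathcal A$ be the set of products $\tau_{y_1}(\sigma_1)\cdots\tau_{y_J}(\sigma_J)$, with $y_j$ sufficiently divisible and orthogonal to $W_j$. Lemma~\ref{block} gives $\mathcal Az\subset\mathcal B_1\cdots\mathcal B_J$.

\emph{Step 2: The set $\mathcal A$ contains a congruence subgroup.} Divide the indices into \emph{rounds} of $16$. The spaces $W_j$ of one round span a subspace of dimension at most $80$. Let $e,f\in V_K$ be orthogonal to it, with $\omega(e,f)=1$.

Consider the first four indices of the round, numbered $1$ to $4$ for convenience. By directness, every $b$ orthogonal to $e,f$ can be written, linearly in $b$, as $b_1+b_2$. Here $b_1$ is orthogonal to $e,f,W_1,W_2$, and $b_2$ is orthogonal to $e,f,W_3,W_4$. By \eqref{rel},
\[
\eps(e,b,c)=\eps(e,b_1,0)\,\eps(e,b_2+\alpha e,0),\qquad 2\alpha=c-\omega(b_1,b_2).
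\]
Also, for $u$ orthogonal to $e$ and any $\lambda\neq0$,
\[
\eps(e,u,0)=\tau_{\lambda e+u/(2\lambda)}(1)\,\tau_{\lambda e-u/(2\lambda)}(-1).
\]
Fix a sufficiently divisible $\lambda$. Then these four indices produce $\eps(e,b,c)$ for all sufficiently divisible $b$ and $c$. The same argument applies to $f$ and to the other indices. So the round produces all products
\begin{equation}\label{round}
\eps(e,*,*)\,\eps(f,*,*)\,\eps(e,*,*)\,\eps(f,*,*)
\end{equation}
with sufficiently divisible arguments, the vectors being orthogonal to $e$ and $f$.

For the first $n-80$ rounds, choose such pairs $(e_i,f_i)$ successively, each orthogonal to the earlier ones. This is possible because a subspace of codimension at most $80$ in a symplectic space of dimension greater than $160$ is not totally isotropic. Complete these pairs to a symplectic basis of $V_K$. Let $\Lambda$ be its $R$-span, and let $\Lambda_*$ be the span of the last $160$ vectors.

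Put $m_0=180d(R)+1196$. For the next $m_0$ rounds, choose $(e,f)$ orthogonal to $\Lambda_*$. For orthogonal $u,u'\in\Lambda_*$ we have
\[
[\eps(e,u,0),\eps(f,u',0)]=\eps(u,u',0).
\]
Every conjugate of a root element of $\Sp(\Lambda_*)$ with sufficiently divisible parameter equals such an $\eps(u,u',0)$ with both vectors sufficiently divisible. So it is of the form \eqref{round}. By Theorem~\ref{relative} with $m=80$, these rounds produce $\Gamma(\Lambda_*,\iota)$ for a sufficiently divisible $\iota$.

By Lemma~\ref{stability}, all these rounds together produce $\Gamma(\Lambda,\iota^{2^{n-80}})$. This group contains some $G(I)$ with $I\neq0$, because $\Lambda$ and $V$ are commensurable. We have used $16(n-80+m_0)$ indices, which is at most $J$ by the assumption on $n$. For the unused indices take $y_j=0$.

\emph{Step 3: Conclusion.} By \eqref{everywhere} and approximation at the primes dividing $I$, some $d\in\DD_{s_k}$ is congruent to $(zh)^{-1}g$ modulo $I$. Therefore
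\[
g\in G(I)zhd\subset\mathcal B_1\cdots\mathcal B_J\,\mathcal Y\,\DD_{s_k}=\DD_{s_1}\cdots\DD_{s_k}.\qedhere
\]
\end{proof}

\section{Lower bounds on $\Delta_k(\Sp_{2n}(R))$}

In this section $n\geq3$ is arbitrary; Lemma~\ref{basic} did not use that $n$ is large. The bound $2n$ in \cite{T2} is visible over the residue field. The following obstruction uses higher powers of $\pp$.

\begin{Proposition}\label{lower}
Let $\OO$ be a ring of $p$-adic integers with $q\equiv1\bmod4$. Let $\delta$ be a non-square unit and let $e_1,f_1,\dots,e_n,f_n$ be a symplectic basis. Then
\[
g=\tau_{e_1}(\pi)\tau_{f_1}(\delta\pi)\cdot\tau_{e_2}(1)\tau_{f_2}(\delta)\cdot\prod_{i=3}^n\tau_{e_i}(1)\tau_{f_i}(1)
\]
is not a product of at most $2n+2$ conjugates of $\tau_{e_1}(\pm1)$.
\end{Proposition}

\begin{proof}
On the plane $\langle e_i,f_i\rangle$ one has $\det(1-\tau_{e_i}(a)\tau_{f_i}(b))=ab$. Hence $\det(1-g)=(\delta\pi)^2$.

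Suppose that $g$ is such a product. As $-1$ is a square, padding gives a model of rank $2n+2$ with square determinant. If its kernel were anisotropic, it would be a binary form of square determinant by Lemma~\ref{basic}(4). Such a form is isotropic, a contradiction. So $g$ has a model $M$ of rank $2n$.

The form $B(\phi v,\phi w)=\omega(v,(1-g)w)$ is degenerate modulo $\pp$. Since $\rk M=2n$, there is a primitive $v$ with $\phi v\in\pi M$. Then $(1-g)v\in\pi V$, so $\bar v\in\langle\bar e_1,\bar f_1\rangle$. It follows that
\[
0\equiv Q(\phi v)=\omega(v,(1-g)v)\equiv\pi\big(\omega(e_1,v)^2+\delta\,\omega(f_1,v)^2\big)\mod\pi^2.
\]
But $x^2+\delta y^2$ is anisotropic over $\FF_q$.
\end{proof}

Since $\tau_{e_1}(1)$ normally generates $\Sp_{2n}(\OO)$, this completes the proof of Theorem~\ref{local}. We finish the proof of Theorem~\ref{global} by combining $k$ primes, as is done in \cite{KLM,T2}:

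\begin{proof}
Choose distinct primes $\pp_1,\dots,\pp_k$ of $R$ above rational primes congruent to $1$ modulo $4$. Let $g_i\in\Sp_{2n}(R_{\pp_i})$ be the element of Proposition~\ref{lower}. The products considered there form a compact set. So there is an $r$ such that no $g_i$ is such a product modulo $\pp_i^r$.

Choose $a_1,\dots,a_k\in R$ with sum $1$ and $a_i\equiv\delta_{ij}\bmod\pp_j^r$. The set $T=\{\tau_{e_1}(a_i)\}$ normally generates $G$, since the product of its elements is $\tau_{e_1}(1)$. Choose $g\in G$ with $g\equiv g_i\bmod\pp_i^r$ for all $i$.

Reducing a word for $g$ modulo $\pp_i^r$ shows that it contains at least $2n+3$ conjugates of $\tau_{e_1}(\pm a_i)$. This holds for every $i$, so $\|g\|_T\geq(2n+3)k$.
\end{proof}

\section*{Closing remarks}

The natural remaining question is whether $\Delta_k(\Sp_{2n}(R))=(2n+3)k$ for every $R$, every $k\geq1$ and every $n\geq3$. We have not proved this.

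The condition $k\geq35$ comes only from counting the transvections in Step~2 of the proof of Theorem~\ref{global}(2). For $k<35$ and the same $R$ and $n$, monotonicity gives $(2n+3)k\leq\Delta_k\leq35(2n+3)$. The case $k=1$ needs another idea, since Lemma~\ref{block} uses two generators.

The hypothesis on primes of norm $2$ is used to take a step along a radical vector and in Lemma~\ref{pieces}(2). The hypothesis on real embeddings is used only through Theorem~\ref{relative}. For the ring of integers of a totally imaginary field the congruence kernel is non-trivial, and we do not know whether it increases $\Delta_k$. By Theorem~\ref{global}(1), for $n\geq10^6$ any such increase is bounded independently of $k$.

\begin{thebibliography}{99}

\bibitem{AM} N.~Avni and C.~Meiri, \emph{Words have bounded width in ${\rm SL}(n,\ZZ)$}, Compos. Math. \textbf{155} (2019), 1245--1258.

\bibitem{BMS} H.~Bass, J.~Milnor and J.-P.~Serre, \emph{Solution of the congruence subgroup problem for ${\rm SL}_n$ $(n\geq3)$ and ${\rm Sp}_{2n}$ $(n\geq2)$}, Publ. Math. IH\'ES \textbf{33} (1967), 59--137.

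\bibitem{Gv} P.~Gvozdevsky, \emph{Width of ${\rm SL}(n,\mathcal O_S,I)$}, arXiv:2206.11101.

\bibitem{KLM} J.~K\k{e}dra, A.~Libman and B.~Martin, \emph{Strong and uniform boundedness of groups}, J. Topol. Anal. \textbf{15} (2023), 707--739.

\bibitem{Kl} W.~Klingenberg, \emph{Symplectic groups over local rings}, Amer. J. Math. \textbf{85} (1963), 232--240.

\bibitem{Kn} F.~Kn\"uppel, \emph{Factorization into symmetries and transvections of given conjugacy classes}, Canad. Math. Bull. \textbf{35} (1992).

\bibitem{OM} O.~T.~O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem{T1} A.~A.~Trost, \emph{Strong boundedness of simply connected split Chevalley groups defined over rings}, arXiv:2004.05039.

\bibitem{T2} A.~A.~Trost, \emph{Explicit strong boundedness for higher rank symplectic groups}, arXiv:2012.12328.

\bibitem{T3} A.~A.~Trost, \emph{Stability, bounded generation and strong boundedness}, arXiv:2305.11562.

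\bibitem{W} G.~E.~Wall, \emph{On the conjugacy classes in the unitary, symplectic and orthogonal groups}, J. Austral. Math. Soc. \textbf{3} (1963), 1--62.

\end{thebibliography}

\end{document}
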